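\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\oM}{\overline{\mathcal{M}}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\eu}{eu}

\begin{document}

\title{The cobordism-valued string equation on $\oM_{0,n}$ as a residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ellis-Bloor's string equation for psi-class
intersections on $\oM_{0,n}$ in integral algebraic cobordism. The equation is
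the residue of a sum of fixed point contributions on the space of degree one
stable maps to $\P^1$. The proof uses no blow-ups and no pushforward along the
universal curve.
\end{abstract}

\maketitle

\section{Introduction}

Witten's string equation \cite{Witten} computes the intersection numbers of
psi-classes on the moduli space $\oM_{0,n}$ of stable $n$-pointed rational
curves. Kontsevich \cite{Kontsevich} suggested that invariants of this kind
should lift to cobordism, and Coates and Givental \cite{CoatesGivental}
developed such a theory with rational coefficients. Recently Ellis-Bloor
\cite[Theorem 1.1]{EB1} found the genus zero string equation in the integral
algebraic cobordism $\Omega^*$ of Levine and Morel \cite{AlgCob}. The purpose of
this paper is to give a simpler proof of that theorem.

To state it, fix an algebraically closed field $k$ of characteristic zero. Let
$\L=\Omega^*(\Spec k)$ be the Lazard ring, with formal group law $x+_\Omega y$
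and formal inverse $\bar x$. For $X$ smooth and projective, write
$\int_X\colon\Omega^*(X)\to\L$ for the pushforward to a point. The cotangent
line $L_i$ at the $i^{\text{th}}$ marking gives a class
$\psi_i=c_1(L_i)\in\Omega^1(\oM_{0,n})$. For $d\in\Z_{\ge0}^n$ put
$\psi^d=\prod_{i=1}^n\psi_i^{d_i}$. The symbol $\psi^d/\psi_i$ denotes this
monomial with $d_i$ lowered by one, and denotes zero if $d_i=0$.

Call $T\subset\{1,\dots,n\}$ \emph{admissible} if it contains at most one of
$1,2,3$; this forces $|T^c|\ge2$. The admissible sets with $|T|\ge2$ index the
boundary divisors
\[
  i_T\colon D^T=\oM_{0,|T|+1}\times\oM_{0,|T^c|+1}\longrightarrow\oM_{0,n}.
\]
Each factor has an extra marking $\bullet$ at the node, and $\psi_a$, $\psi_b$
denote the pullbacks of $\psi_\bullet$ from the first and second factor.
Finally, set $x/\bar x=\sum_{j\ge0}c_jx^j$ and
\[
  B(x,y)=\frac{1}{x(\bar x+_\Omega\bar y)}
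  -\frac{1}{(\bar x+_\Omega\bar y)\bar y}+\frac{1}{\bar x\bar y}.
\]

\begin{thm}[Ellis-Bloor \cite{EB1}]\label{Main}
The expression $B(x,y)$ is a power series $\sum_{i,j\ge0}b_{ij}x^iy^j$ with
coefficients in $\L$. For all $n\ge3$ and $d\in\Z_{\ge0}^n$, the following holds
in $\L$, where $T$ runs over the admissible sets with $|T|\ge2$:
\begin{align}
  \int_{\oM_{0,n+1}}\psi^d
  &=[\P^1]\int_{\oM_{0,n}}\psi^d
   -\sum_{i=1}^n\int_{\oM_{0,n}}\frac{\psi_i}{\bar\psi_i}\,\psi^d/\psi_i
   +\sum_T\int_{D^T}B(\psi_a,\psi_b)\,i_T^*\psi^d \label{String1}\\
  &=[\P^1]\int_{\oM_{0,n}}\psi^d
   -\sum_{i=1}^n\sum_{j\ge0}c_j\int_{\oM_{0,n}}\psi_i^j\,\psi^d/\psi_i \notag\\
  &\qquad+\sum_{i,j\ge0}\sum_Tb_{ij}
   \int_{\oM_{0,|T|+1}}\psi_\bullet^i\prod_{\ell\in T}\psi_\ell^{d_\ell}
   \int_{\oM_{0,|T^c|+1}}\psi_\bullet^j\prod_{\ell\in T^c}\psi_\ell^{d_\ell}.
   \label{String2}
\end{align}
Starting from $\int_{\oM_{0,3}}1=1$, this recursion determines every psi-class
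intersection.
\end{thm}

The proof in \cite{EB1} computes $\pi_*(1)$ for the universal curve
$\pi\colon\oM_{0,n+1}\to\oM_{0,n}$. It follows the normal bundles of the centers
through Keel's tower of blow-ups, and then applies the blow-up formula in
cobordism and Quillen's formula for projective bundles. A comparison of $\psi_i$
with $\pi^*\psi_i$ gives the middle term of \eqref{String1}, and a separate
divisibility argument shows that $B$ is a power series. We need none of these
steps, and we do not compute $\pi_*(1)$. In their place we use the standard
localization formula for a $\Gm$-action.

\subsection{Outline of the proof}

Fix $n\ge3$ and $d$. For any $S\subset\{1,\dots,n\}$ define a Laurent series
$J_S(t)\in\L((t))$ by
\begin{equation}\label{Jdef}
  J_\emptyset(t)=t,\qquad J_{\{i\}}(t)=\bar t^{\,d_i},\qquad
  J_S(t)=\int_{\oM_{0,|S|+1}}
  \frac{\prod_{\ell\in S}\psi_\ell^{d_\ell}}{t+_\Omega\bar\psi_\bullet}
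  \quad\text{if }|S|\ge2,
\end{equation}
where the integrand is expanded in powers of the nilpotent class $\psi_\bullet$.
Put
\[
  I_T(t)=J_T(t)\,J_{T^c}(\bar t),\qquad
  A(t)=\sum_{T\not\ni1}I_T(t),\qquad
  K(t)=\sum_{T\cap\{1,2,3\}=\{1\}}I_T(t).
\]
Here $T$ is not assumed to be admissible. Up to a common factor, the $I_T$ are
the fixed point contributions to the integral of $\psi^d$ over the graph space
$\oM_{0,n}(\P^1,1)$. Imposing one point condition, and then three, gives the only
geometric input that we need. Write $\Lambda=\L\otimes\Q$.

\begin{lem}\label{Key}
We have $A(t)\in t\Lambda[[t]]$ and
$\bar t\,K(t)\in\int_{\oM_{0,n}}\psi^d+t\Lambda[[t]]$.
\end{lem}

We then take the residue of $\sum_{T\text{ admissible}}I_T(t)/t$ against the
invariant differential of the formal group law. By Lemma \ref{Key} the total is
$-[\P^1]\int_{\oM_{0,n}}\psi^d$. The sets with $|T|=0$, $|T|=1$ and $|T|\ge2$
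give the other three terms of \eqref{String1}. In particular, the three fractions
in $B(x,y)$ come from the three poles of
$1/\bigl(t(t+_\Omega\bar x)(\bar t+_\Omega\bar y)\bigr)$.

Localization on graph spaces is due to Givental \cite{Givental}. Bertram and Kley
\cite{BertramKley} used it to derive recursions in cohomology that include
special cases of the classical string equation. The closest work to ours is
Ellis-Bloor's second paper \cite{EB2}, which localizes in cobordism on the same
graph space, with one point condition and no psi-class insertions, to obtain a
different recursion for the one-point intersections. Up to conventions, the case
$d=0$ of our assertion about $A(t)$ is contained in \cite[Theorem 1.6]{EB2}. The
version of the string equation in \cite[Proposition 2.1]{EB2} is deduced from the
formula for $\pi_*(1)$ in \cite{EB1}. What we add is the identity for $K(t)$, and
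the observation that, with psi-classes inserted, one residue turns the two
identities into the whole of Theorem \ref{Main}. The use of residues against the
invariant differential in cobordism goes back to Quillen \cite{Quillen}.

\subsection{Organization}

Section \ref{Background} recalls the localization formula and evaluates three
residues. Lemma \ref{Key} is proved in Section \ref{Graph}, and Theorem
\ref{Main} in Section \ref{StringSection}. Appendix \ref{Appendix} contains a
numerical check, which is not part of the proof.

\section{Localization and residues in algebraic cobordism}\label{Background}

\subsection{Standard facts}

We use the following from \cite{AlgCob}. The theory $\Omega^*$ is the universal
oriented cohomology theory on smooth $k$-varieties, and $\Omega^i(X)=0$ for
$i>\dim X$. The integral of an external product is the product of the integrals.
The ring $\L$ is a polynomial ring over $\Z$. Hence $\L\subset\Lambda$, and
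\emph{an equality between elements of $\L$ may be checked in $\Lambda$}. The
formal group law has the form $x+_\Omega y=x+y-xy\,q(x,y)$ with $q(0,0)=[\P^1]$.
Dividing $t+_\Omega\bar t=0$ by $t\bar t$ gives
\begin{equation}\label{phi}
  \frac1t+\frac1{\bar t}\in[\P^1]+t\L[[t]].
\end{equation}

Let $\lambda(t)\in\Lambda[[t]]$ be the logarithm of the formal group law and
$e(z)$ its compositional inverse, so that
$x+_\Omega y=e(\lambda(x)+\lambda(y))$. For a vector bundle $V$ with Chern roots
$v_j$ in the Chow ring, put $\Td(V)=\prod_jv_j/e(v_j)$. The
Hirzebruch--Riemann--Roch formula states that for line bundles $M_1,\dots,M_r$ on
a smooth projective variety $X$,
\begin{equation}\label{HRR}
  \int_X\prod_jc_1(M_j)
  =\deg\Bigl(\Td(T_X)\prod_je\bigl(c_1^{\CH}(M_j)\bigr)\Bigr)
  \quad\text{in }\Lambda.
\end{equation}
This is an instance of universality. Twisting the pushforwards of
$\CH^*\otimes\Lambda$ by $\Td$ gives an oriented theory with first Chern class
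$e(c_1^{\CH})$ \cite[Sections 4.1 and 7.4]{AlgCob}. Its formal group law is
$+_\Omega$, so the map to it from $\Omega^*$ is the inclusion $\L\subset\Lambda$
on a point.

\subsection{The localization formula}

Let $\Gm$ act on a smooth projective variety $X$, and let $\chi$ be the standard
character. On a component $F$ of the fixed locus, an equivariant line bundle has
the form $M\otimes\chi^w$, with $\Gm$ acting trivially on $M$. Its
\emph{equivariant class} is
\[
  c_1(M)+_\Omega e(w\lambda(t))\in\Omega^*(F)\otimes_\L\Lambda((t)),
\]
which is invertible if $w\ne0$. In particular, $\chi$ and $\chi^{-1}$ have
classes $t$ and $\bar t$. Assume that each normal bundle $N_F$ has an equivariant
filtration with line bundle quotients. We call their equivariant classes the
\emph{roots} of $N_F$, and write $\eu(N_F)$ for the product of the roots.

Localization in cobordism is well known; see \cite{Krichever,Krishna}. For
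completeness, we deduce the form that we use from the formula in the Chow ring.

\begin{prop}[Localization]\label{Loc}
Let $M_1,\dots,M_r$ be equivariant line bundles on $X$. Let
$\alpha=\prod_jc_1(M_j)\in\Omega^*(X)$, and let $\alpha_F$ be the product of the
equivariant classes of the $M_j|_F$. Then
\[
  \sum_F\int_F\frac{\alpha_F}{\eu(N_F)}\ \in\ \int_X\alpha+t\Lambda[[t]].
\]
\end{prop}

\begin{proof}
Put $z=c_1^{\CH}(\chi)$, and identify $t$ with $e(z)$. By
\cite[Corollary 1]{EdidinGraham}, the pushforward to a point of an equivariant
Chow class $\gamma$ on $X$ is
$\sum_F\deg\bigl(\gamma|_F/c^{\CH}_{\mathrm{top}}(N_F)\bigr)$. Apply this, one
degree at a time, to $\gamma=\Td(T_X)\prod_je(c_1^{\CH}(M_j))$, formed with
equivariant Chern classes. The pushforward is a power series in $z$, and its
constant term is $\int_X\alpha$ by \eqref{HRR}. If $\nu_i$ are the equivariant
Chern roots of $N_F$ in the Chow ring, then
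\[
  \frac{\Td(T_X)|_F}{c^{\CH}_{\mathrm{top}}(N_F)}
  =\frac{\Td(T_F)}{\prod_ie(\nu_i)}.
\]
Since $e(m+wz)=e(m)+_\Omega e(w\lambda(t))$, formula \eqref{HRR} on $F$
identifies the summand for $F$ with $\int_F\alpha_F/\eu(N_F)$.
\end{proof}

\subsection{Residues}

For $f\in\Lambda((t))$, let $\Res f$ be the residue of the differential
$f\,d\lambda$, that is, the coefficient of $t^{-1}$ in $f(t)\lambda'(t)$. The
residue of a differential does not depend on the coordinate, and
$\lambda(\bar t)=-\lambda(t)$. Therefore
\begin{equation}\label{flip}
  \Res f(\bar t)=-\Res f(t).
\end{equation}
Differentiating $\lambda(t+_\Omega y)=\lambda(t)+\lambda(y)$ at $y=0$ gives
$\lambda'(t)=(1-tq(t,0))^{-1}\in1+t\L[[t]]$, so $\Res$ maps $\L((t))$ to $\L$. We
apply $\Res$ to elements of $\Lambda((t))[[x,y]]$ coefficient by coefficient.

\begin{lem}\label{Residues}
For $m\ge0$, we have
\begin{gather*}
  \Res\frac{1}{\bar t+_\Omega\bar y}=-1,\qquad
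  \Res\frac{\bar t^{\,m}}{t(\bar t+_\Omega\bar y)}=
  \begin{cases}-y^m/\bar y,&m>0,\\0,&m=0,\end{cases}\\
  \Res\frac{1}{t(t+_\Omega\bar x)(\bar t+_\Omega\bar y)}=B(x,y).
\end{gather*}
In particular, $B(x,y)\in\L[[x,y]]$.
\end{lem}

\begin{proof}
For $g(t)\in\Lambda[[t,x,y]]$ and distinct $a_j\in\{0,x,\bar y\}$, the
coefficient of $t^{-1}$ in $g(t)/\prod_j(t-a_j)$ is
\[
  \sum_j\frac{g(a_j)}{\prod_{i\ne j}(a_j-a_i)}.
\]
For one factor this follows from $1/(t-a)=\sum_{r\ge0}a^rt^{-r-1}$, and the
general case follows by partial fractions. Now
\[
  t+_\Omega\bar x=e(\lambda(t)-\lambda(x))\quad\text{and}\quad
  \bar t+_\Omega\bar y=e(\lambda(\bar y)-\lambda(t))
\]
are $t-x$ and $t-\bar y$ times units of $\Lambda[[t,x,y]]$. The first unit equals
$\lambda'(x)$ at $t=x$, and the second equals $-\lambda'(\bar y)$ at $t=\bar y$.
Up to sign, these values cancel the factor $\lambda'$ in the definition of
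$\Res$.

Each of the three residues is therefore a sum over the factors of its
denominator. The factor $t$, $t+_\Omega\bar x$ or $\bar t+_\Omega\bar y$
contributes the rest of the fraction, evaluated at $t=0$, $x$ or $\bar y$, with
sign $+$, $+$ or $-$ respectively. This gives $-1$, then
$(\delta_{m,0}-y^m)/\bar y$, and then
\[
  \frac1{\bar x\bar y}+\frac1{x(\bar x+_\Omega\bar y)}
  -\frac1{\bar y(\bar y+_\Omega\bar x)}=B(x,y).
\]
The last assertion holds because $B$ is the residue of an element of
$\L((t))[[x,y]]$.
\end{proof}

\section{The graph space}\label{Graph}

Let $G=\oM_{0,n}(\P^1,1)$. A point of $G$ is an $n$-pointed nodal curve of genus
zero with a map to $\P^1$ that is an isomorphism on one component, the \emph{main
component}, and contracts the others. Each contracted component has at least
three special points. The space $G$ is a smooth projective variety of dimension
$n$, and its boundary has normal crossings \cite{FM,FP}. As usual, the normal
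line to a boundary divisor is the tensor product of the two tangent lines at the
corresponding node. We write $\ev_i\colon G\to\P^1$ for the evaluation maps, and
again write $L_i$ and $\psi_i$ for the cotangent lines and their first Chern
classes.

\subsection{Fixed point contributions}

Let $\Gm$ act on $\P^1$ with tangent characters $\chi$ at $0$ and $\chi^{-1}$ at
$\infty$. This induces actions on $G$ and on the $L_i$. A point of $G$ is fixed
exactly when every special point of its main component lies at $0$ or $\infty$.
The fixed components $F_T$ are thus indexed by the set $T\subset\{1,\dots,n\}$ of
markings over $0$. At $0$ the main component has no special point if
$T=\emptyset$, the marking $i$ if $T=\{i\}$, and otherwise a node, where an
arbitrary stable curve marked by $T\cup\{\bullet\}$ is attached. The same holds
at $\infty$ with $T^c$. Hence
\[
  F_T=\oM_{0,|T|+1}\times\oM_{0,|T^c|+1},
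\]
where $\oM_{0,1}$ and $\oM_{0,2}$ are read as points. The following calculation
is standard; compare \cite{Givental,BertramKley}.

\begin{lem}\label{Contribution}
For every $T\subset\{1,\dots,n\}$, we have
\[
  \int_{F_T}\frac{(\psi^d)_{F_T}}{\eu(N_{F_T})}=\frac{I_T(t)}{t\,\bar t}.
\]
\end{lem}

\begin{proof}
The main component has one or two special points. Letting them move in $\P^1$,
while staying distinct, sweeps out from $F_T$ an open subset of the transverse
intersection of the boundary divisors given by the nodes on the main component.
So $N_{F_T}$ is filtered with one line bundle for moving each of these special
points and one for smoothing each of these nodes. At $0$, these line bundles are
$T_0\P^1=\chi$ and $\chi\otimes L_\bullet^\vee$. The group acts trivially on
contracted components, and a marking at $0$ on the main component has cotangent
line $\chi^{-1}$. The data over $0$ are therefore as follows.
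\[
  \renewcommand{\arraystretch}{1.3}
  \begin{array}{c|c|c}
    &\text{roots of }N_{F_T}&
     \text{restriction of }\prod_{\ell\in T}\psi_\ell^{d_\ell}\\ \hline
    T=\emptyset&\text{none}&1\\
    T=\{i\}&t&\bar t^{\,d_i}\\
    |T|\ge2&t,\quad t+_\Omega\bar\psi_\bullet&\prod_{\ell\in T}\psi_\ell^{d_\ell}
  \end{array}
\]
In each case the integral over the first factor of $F_T$ is $J_T(t)/t$, by
\eqref{Jdef}. Exchanging $0$ and $\infty$, the integral over the second factor is
$J_{T^c}(\bar t)/\bar t$.
\end{proof}

\subsection{Point conditions}

\begin{proof}[Proof of Lemma \ref{Key}]
Let $h_0$ and $h_\infty$ be the first Chern classes of the line bundles
$\Oo_{\P^1}([0])$ and $\Oo_{\P^1}([\infty])$, which we give their natural
linearizations. The equivariant class of the first is $t$ at $0$ and zero at
$\infty$. That of the second is zero at $0$ and $\bar t$ at $\infty$.

First take $\alpha=\psi^d\cdot\ev_1^*h_\infty$ in Proposition \ref{Loc}. On $F_T$
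the extra factor is $\bar t$ if $1\notin T$, and zero otherwise. By Lemma
\ref{Contribution}, the sum over fixed components is $A(t)/t$, which therefore
lies in $\Lambda[[t]]$.

Next take $\alpha=\psi^d\cdot\ev_1^*h_0\cdot\ev_2^*h_\infty\cdot\ev_3^*h_\infty$.
On $F_T$ the extra factor is $t\,\bar t^{\,2}$ if $T\cap\{1,2,3\}=\{1\}$, and
zero otherwise. Hence
\[
  \bar t\,K(t)\in\int_G\alpha+t\Lambda[[t]].
\]
It remains to evaluate the non-equivariant integral $\int_G\alpha$. In
$\Omega^1(\P^1)$, both $h_0$ and $h_\infty$ equal the class of any point. So the
extra factor is the pullback of the class of $(0,1,\infty)$ under
$(\ev_1,\ev_2,\ev_3)\colon G\to(\P^1)^3$. This map is
$\mathrm{PGL}_2$-equivariant, hence smooth over the open orbit, so the pullback
is the class of the fiber over $(0,1,\infty)$.

A curve in this fiber has at least three special points on its main component, so
it is a stable curve. Conversely, a stable curve has a unique degree one map to
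$\P^1$ sending its first three markings to $0,1,\infty$, namely the cross-ratio
with these markings. Thus the fiber is $\oM_{0,n}$ with its universal curve, and
$L_i$ restricts to $L_i$. The projection formula gives
$\int_G\alpha=\int_{\oM_{0,n}}\psi^d$.
\end{proof}

\section{The string equation}\label{StringSection}

\begin{proof}[Proof of Theorem \ref{Main}]
We saw in Lemma \ref{Residues} that $B\in\L[[x,y]]$. We compute
\[
  R=\sum_{T\text{ admissible}}\Res\frac{I_T(t)}{t}
\]
in two ways.

An admissible set meets $\{1,2,3\}$ in $\emptyset$, $\{2\}$, $\{3\}$ or $\{1\}$,
while a set not containing $1$ meets it in $\emptyset$, $\{2\}$, $\{3\}$ or
$\{2,3\}$. Since $I_{T^c}(t)=I_T(\bar t)$, it follows that
\[
  \sum_{T\text{ admissible}}I_T(t)=A(t)+K(t)-K(\bar t).
\]
By Lemma \ref{Key}, the series $A(t)/t$ has no pole, and the polar part of $K(t)$
is $-t^{-1}\int_{\oM_{0,n}}\psi^d$. Using \eqref{flip} and then \eqref{phi}, we
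get
\begin{equation}\label{Total}
  R=\Res\frac{K(t)-K(\bar t)}{t}
   =\Res\biggl(K(t)\Bigl(\frac1t+\frac1{\bar t}\Bigr)\biggr)
   =-[\P^1]\int_{\oM_{0,n}}\psi^d.
\end{equation}

On the other hand, Lemma \ref{Residues} evaluates each summand of $R$. Here
$\Res$ commutes with the integrals, because the expansions in psi-classes are
finite. Relabel the marking $\bullet$ as $n+1$ when $T=\emptyset$, and as $i$
when $T=\{i\}$. Then
\begin{align*}
  \Res\frac{I_\emptyset(t)}t
  &=\Res\int_{\oM_{0,n+1}}\frac{\psi^d}{\bar t+_\Omega\bar\psi_{n+1}}
   =-\int_{\oM_{0,n+1}}\psi^d,\\
  \Res\frac{I_{\{i\}}(t)}t
  &=\Res\int_{\oM_{0,n}}
    \frac{\bar t^{\,d_i}\prod_{\ell\ne i}\psi_\ell^{d_\ell}}
         {t(\bar t+_\Omega\bar\psi_i)}
   =-\int_{\oM_{0,n}}\frac{\psi_i}{\bar\psi_i}\,\psi^d/\psi_i.
\end{align*}
When $|T|\ge2$, each $i_T^*\psi_\ell$ is the pullback of $\psi_\ell$ from the
factor of $D^T$ that carries the marking $\ell$. So
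\[
  \Res\frac{I_T(t)}t
  =\Res\int_{D^T}
   \frac{i_T^*\psi^d}{t(t+_\Omega\bar\psi_a)(\bar t+_\Omega\bar\psi_b)}
  =\int_{D^T}B(\psi_a,\psi_b)\,i_T^*\psi^d.
\]
Adding these and comparing with \eqref{Total} proves \eqref{String1} in
$\Lambda$. Both sides lie in $\L$, so it holds in $\L$. Expanding $x/\bar x$ and
$B$, and splitting the integrals over $D^T$ into their two factors, gives
\eqref{String2}.

Finally, consider a monomial in $\psi_1,\dots,\psi_{n+1}$ on $\oM_{0,n+1}$. If
all its exponents are positive, it vanishes, since $\dim\oM_{0,n+1}=n-2$.
Otherwise we may permute the markings so that $\psi_{n+1}$ does not occur. Then
\eqref{String2} expresses its integral through psi-class intersections on spaces
$\oM_{0,m}$ with $3\le m\le n$. As $\oM_{0,3}$ is a point, induction on $n$
determines all the intersections.
\end{proof}

\appendix

\section{Low degree calculations}\label{Appendix}

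We check the signs against known values. Put $p_m=[\P^m]$. Mishchenko's formula
$\lambda'(t)=\sum_{m\ge0}p_mt^m$ (see \cite{Quillen}) gives
\[
  \frac{t}{\bar t}=-1+p_1t+c_3t^3+\cdots,\qquad
  c_3=\tfrac12p_1^3-p_1p_2+\tfrac12p_3.
\]
Since $1/(t+_\Omega\bar x)=1/t+x/(\lambda'(t)t^2)+O(x^2)$, Lemma \ref{Residues}
and \eqref{flip} give
\[
  b_{00}=\Res\frac1{t^2\bar t}=p_1^2-p_2,\qquad
  b_{10}=\Res\frac1{\lambda'(t)t^3\bar t}=c_3,\qquad
  b_{01}=-\Res\frac1{\lambda'(t)t^2\bar t^{\,2}}=2c_3.
\]
For $n=4$ there are three admissible sets of size two. For $n=5$ there are seven
of size two and three of size three. Taking $d=0$ in \eqref{String2}, we find
$[\oM_{0,4}]=p_1$ and
\begin{align*}
  [\oM_{0,5}]&=p_1^2+3b_{00}=4p_1^2-3p_2,\\
  [\oM_{0,6}]&=p_1[\oM_{0,5}]+10p_1b_{00}+3b_{10}+7b_{01}
   =\tfrac{45}2p_1^3-30p_1p_2+\tfrac{17}2p_3.
\end{align*}
These are the values obtained in \cite{CoatesGivental} and \cite{EB1}.

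\end{document}
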